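\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}

\title{An irreducible symplectic tenfold of type $E_{8}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $10$-dimensional irreducible symplectic variety $X$ with $\QQ$-factorial terminal singularities and second Betti number $16$. It has a Lagrangian fibration over $\PP^{5}$ by intermediate Jacobians of three-nodal sextic threefolds. Over a moving line of the base, the monodromy of this fibration is the Weyl group of $E_{8}$. This group plays the part that the symmetric groups play for moduli spaces of sheaves on K3 surfaces, and that the Weyl group of $E_{6}$ plays for the O'Grady tenfold. We compute the rational Beauville form of $X$, and we prove that $X$ is not birational to an irreducible symplectic manifold.
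\end{abstract}

\section{Introduction and notations}

A basic problem on irreducible symplectic varieties is to find examples which do not come from sheaves on K3 or abelian surfaces. A projective symplectic variety is called \textit{irreducible symplectic} if, on each of its connected quasi-\'etale covers, the symplectic form generates the algebra of reflexive forms. We work over $\CC$, and cohomology has rational coefficients unless others are indicated.

Moduli spaces of sheaves with primitive Mukai vector are deformations of the two series of Beauville. The resolutions of the singular moduli spaces add only the two examples of O'Grady, by \cite{KLS} and the following result of \cite{PR}:

\begin{thm}
(\textbf{Perego--Rapagnetta}). Let $S$ be a projective K3 (resp. abelian) surface, $v=2w$ a Mukai vector with $w^{2}=2$, and $H$ a $v$-generic polarization. The symplectic resolution of the moduli space $M_{v}$ (resp. of its Albanese fibre $K_{v}$) is a deformation of the O'Grady manifold of dimension $10$ (resp. $6$). The second cohomology of $M_{v}$ (resp. $K_{v}$) is Hodge isometric to $v^{\perp}$.
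\end{thm}

A second source of examples is the compactification of Lagrangian fibrations. Donagi and Markman \cite{DM} showed that the intermediate Jacobians of the hyperplane sections of a cubic fourfold form such a fibration. Its compactification by Laza, Sacc\`a and Voisin \cite{LSV} is again an O'Grady tenfold. Singular examples were obtained from Prym varieties in \cite{MT} and \cite{ASF}, and from cubic fivefolds in \cite{LLX}. A general compactification procedure is due to Sacc\`a \cite{Sa}.

Fu, Wang and Zheng \cite{FWZ} study a Lagrangian fibration $\pi:X\rightarrow\PP^{n}$ through the following invariant. Let $\VV$ be the local system $R^{1}\pi_{*}\QQ$ on the set $U_{0}$ of regular values. For a general line $L$ let $j:L\cap U_{0}\rightarrow L$ be the inclusion. As $L$ moves, the spaces $H^{1}(L,j_{*}\VV)$ form a local system, which is the sum of its invariant part $N$ and of a \textit{variable part} $W$.

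\begin{defn}
Let $R$ be a root system. The fibration $\pi$ is \textit{of type} $R$ if the monodromy group of $W$ is the Weyl group of $R$, acting by the reflection representation.
\end{defn}

For a linear system of curves on a K3 surface, $W$ comes from the base points of a pencil, and one finds symmetric groups. For a cubic fourfold the base locus is a cubic surface, and one finds $E_{6}$. It is proved in \cite{FWZ} that an irreducible symplectic manifold of dimension $2n\geq20$ has $b_{2}\leq23$. The hypothesis on $n$ serves there to rule out the root systems $E_{6}$, $E_{7}$ and $E_{8}$. This raises the question of whether the largest exceptional root system belongs to any symplectic variety. We show that it does.

Let $u,x,z_{1},z_{2},z_{3},y$ be the coordinates of $\PP(1,1,2,2,2,3)$, let $G\in\CC[u,x,z_{1},z_{2},z_{3}]$ be a general form of degree $4$, and put
$$F:=z_{1}z_{2}z_{3}+u^{2}G,\qquad Y:=\{y^{2}=F\}\subset\PP(1,1,2,2,2,3).$$
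Let $Q$ be the space of forms of degree $2$, and $B:=\PP(Q)\simeq\PP^{5}$. We write its elements as
$$\ell=a_{1}z_{1}+a_{2}z_{2}+a_{3}z_{3}-(b_{0}u^{2}+b_{1}ux+b_{2}x^{2}),$$
and we let $T_{\ell}:=Y\cap\{\ell=0\}$. For general $\ell$, the blow-up $\widetilde{T}_{\ell}$ of the singular points of $T_{\ell}$ is a smooth threefold. Our main results are the following two theorems.

\begin{thm}
\label{thm:main}
There is an irreducible symplectic variety $X$ of dimension $10$, with $\QQ$-factorial terminal singularities, and a Lagrangian fibration $\pi:X\rightarrow B$ such that:
\begin{enumerate}
\item the fibre over a general $\ell\in B$ is the intermediate Jacobian of $\widetilde{T}_{\ell}$;
\item the discriminant divisor of $\pi$ is irreducible of degree $42$;
\item $\pi$ is of type $E_{8}$.
\end{enumerate}
\end{thm}

The geometric part of the proof is in Section 2, where we show that the Hodge bundle of the threefolds $\widetilde{T}_{\ell}$ is the tangent bundle of $B$. In Section 3 we deduce from this the symplectic form. The root system comes from the base locus of a pencil, which is a del Pezzo surface of degree $1$. The idea of using intermediate Jacobians of hyperplane sections is that of \cite{DM}, and the compactification by the minimal model program is that of \cite{KLSV} and \cite{Sa}.

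\begin{thm}
\label{thm:mainl}
Let $X$ be the variety of Theorem \ref{thm:main}.
\begin{enumerate}
\item We have $b_{2}(X)=16$. The Beauville form $q$ on $H^{2}(X,\QQ)$ can be normalized so that $\int_{X}\alpha^{10}=945\,q(\alpha)^{5}$, and it is then isometric to $\langle1\rangle^{3}\oplus\langle-1\rangle^{13}$.
\item The variety $X$ is singular, and it is not birational to an irreducible symplectic manifold.
\end{enumerate}
\end{thm}

In dimension $10$, the varieties $M_{v}$ and $K_{v}$ with $v^{2}>0$ and generic polarization, and their symplectic resolutions, have $b_{2}\in\{7,23,24\}$. So $X$ is not a locally trivial deformation of any of them.

Two limits of these results should be stated. By point 2, the construction does not give a new smooth example. Moreover, we do not decide whether $X$ is a deformation of one of the singular varieties previously obtained from Prym fibrations or from finite quotients.

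\section{Intermediate Jacobians of sextic threefolds}

In this section we study the family of the threefolds $T_{\ell}$ in codimension $1$ on $B$. We list their singularities in section 2.1 and compute $H^{2,1}$ in section 2.2. We determine the discriminant in section 2.3 and the Hodge bundle in section 2.4.

\subsection{The singularities}

If some $a_{i}$ is non-zero, eliminating $z_{i}$ exhibits $T_{\ell}$ as a sextic in $\PP:=\PP(1,1,2,2,3)$. By \cite{St2}, a quasi-smooth sextic in $\PP$ has $h^{3,0}=0$ and $h^{2,1}=8$, so its Euler characteristic is $-12$.

For $\{i,j,k\}=\{1,2,3\}$ let $C_{i}:=\{u=y=z_{j}=z_{k}=0\}\subset Y$. We single out ten points on these curves:
\begin{itemize}
\item their common point $o$, where $x=1$ and $z_{1}=z_{2}=z_{3}=0$;
\item the point $v_{i}\in C_{i}$ where $x=0$;
\item the two simple zeros $p_{i},p_{i}'$ of $G$ on $C_{i}$.
\end{itemize}
The forms vanishing at one of these points make up a \textit{special hyperplane} of $B$.

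The hypersurface $Z:=\{F(1,x,z)=0\}\subset\CC^{4}$ is smooth and irreducible. We embed it in $B^{\vee}$ by $(1,x,x^{2},z)$, and we let $D\subset B$ be the dual variety of its closure. It is irreducible and it is not a hyperplane. We will see in Lemma \ref{lem:42} that it is a hypersurface.

We write $A_{3}/2$ for the quotient of $\{y^{2}+w^{2}=u^{2}+x^{4}\}\subset\CC^{4}$ by $(u,x,y,w)\mapsto(-u,-x,-y,w)$.

\begin{lem}
\label{lem:sing}
For $\ell$ outside a closed subset of codimension $2$ in $B$, the points where $T_{\ell}$ is not quasi-smooth are as follows:
$$\begin{array}{l|l}
\ell\mbox{ on neither }D\mbox{ nor a special hyperplane} & 3A_{1},\mbox{ one on each }C_{i}\\
\ell\in D & 4A_{1},\mbox{ the fourth in }\{u\neq0\}\\
\ell(p_{i})=0\mbox{ or }\ell(p_{i}')=0 & 2A_{1}+A_{2}\\
\ell(o)=0 & D_{4}\\
\ell(v_{i})=0 & 2A_{1}+A_{3}/2
\end{array}$$
The other singular points of $T_{\ell}$ are quotient singularities $\frac{1}{2}(1,1,1)$.
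\end{lem}

\begin{proof}
We may assume that at most one $a_{i}$ vanishes. On $\{u\neq0\}$ the singular points of $T_{\ell}$ correspond to the points where $\ell$ is tangent to $Z$. If $D$ is a hypersurface, reflexivity gives exactly one node for a general $\ell\in D$.

Along $\{u=0\}$ we have $dF=d(z_{1}z_{2}z_{3})$. If exactly one $z_{i}$ vanishes, this is a non-zero multiple of $dz_{i}$, which is not proportional to $d\ell$. Hence it remains to examine the point $T_{\ell}\cap C_{i}$, say for $i=3$.

Suppose that $xz_{3}\neq0$ at this point. Put $x=1$ and eliminate $z_{3}$. The equation $y^{2}=z_{1}z_{2}z_{3}+u^{2}G$ defines a node if $G\neq0$. At $p_{3}$ or $p_{3}'$, the linear part of $G$ involves $u$ as soon as $b_{1}$ is general, and we get $A_{2}$.

At $o$ the function $G$ is a unit, and the principal part of the equation is
$$y^{2}=G(o)u^{2}-z_{1}z_{2}(a_{1}z_{1}+a_{2}z_{2})/a_{3}.$$
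This is $D_{4}$.

At $v_{3}$ we have $a_{3}=0$, and $G$ is a unit. We use the orbifold chart $z_{3}=1$, eliminate $z_{1}$ and complete the square in $z_{2}$. The principal part becomes $y^{2}=c_{1}w^{2}+c_{2}u^{2}+c_{3}x^{4}$ with $c_{1}c_{2}c_{3}\neq0$, and we get $A_{3}/2$.

Finally, at a quasi-smooth point with $u=x=0$, the functions $u,x,y$ are orbifold coordinates.
\end{proof}

For each of these singularities let $\mu$ be the third Betti number of the Milnor fibre, and $r$ the rank of its skew intersection form. The Dynkin diagrams give
\begin{equation}
\label{eq:mur}
\begin{array}{c|cccc}
 & A_{1} & A_{2} & D_{4} & A_{3}/2\\ \hline
(\mu,r) & (1,0) & (2,2) & (4,2) & (1,0)
\end{array}
\end{equation}
In the last column we take invariants in the Milnor algebra $\langle1,x,x^{2}\rangle$, twisted by the determinant $-1$ of the involution.

\subsection{The space $H^{2,1}$}

Let $T=T_{\ell}$ be as in Lemma \ref{lem:sing}, let $T^{\circ}$ be its smooth locus, and let
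$$R_{\ell}:=\big(\CC[u,x,z_{1},z_{2},z_{3}]/(\ell)\big)_{3}.$$
This space has dimension $8$. The next lemma is the weighted form of a classical computation for nodal threefolds (see \cite{C} and \cite{F}). We write $\Theta$ for tangent sheaves.

\begin{lem}
\label{lem:coh}
There is a natural isomorphism $R_{\ell}\simeq H^{1}(T^{\circ},\Omega^{2})$. The same holds, with relative forms, for a family of such threefolds over a discrete valuation ring. In the first two cases of Lemma \ref{lem:sing}, restriction identifies $H^{2,1}(\widetilde{T})$ with the space of the elements of $R_{\ell}$ which vanish at the nodes.
\end{lem}

\begin{proof}
On $T^{\circ}$ we have $K=\OO(-3)$, so that $\Omega^{2}=\Theta_{T}(-3)$. Consider on $T^{\circ}$ the exact sequences
$$0\rightarrow\Theta_{T}(-3)\rightarrow\Theta_{\PP}(-3)\rightarrow\OO(3)\rightarrow0,$$
$$0\rightarrow\OO(-3)\rightarrow\OO(-2)^{2}\oplus\OO(-1)^{2}\oplus\OO\rightarrow\Theta_{\PP}(-3)\rightarrow0.$$
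The sheaves $\OO_{T}(k)$ are Cohen--Macaulay, and have no cohomology in degrees $1$ and $2$. Hence $H^{1}(T^{\circ},\OO(k))=0$, and $H^{2}(T^{\circ},\OO(k))$ injects in $\bigoplus_{p}H^{3}_{p}(\OO_{T}(k))$, where $p$ runs over the singular points.

At each $p$ some coordinate is invertible, so the first map of the second sequence is injective on $H^{2}$. It follows that $H^{1}(T^{\circ},\Theta_{\PP}(-3))=0$ and $H^{0}(T^{\circ},\Theta_{\PP}(-3))=\CC\,\partial_{y}$. The first sequence now gives
$$H^{1}(T^{\circ},\Omega^{2})\simeq H^{0}(T,\OO(3))/\CC y=R_{\ell}.$$
In a family over a discrete valuation ring the non-smooth locus has codimension $3$ and is finite over the base, so the proof is the same.

For the last assertion we may replace $\widetilde{T}$ by the Moishezon manifold $\widehat{T}$ obtained by small resolution of the nodes and blow-up of the quotient points. This does not change $H^{3}$. The local models of $\widehat{T}\rightarrow T$ are the total spaces of $\OO_{\PP^{1}}(-1)^{2}$ and of $\OO_{\PP^{2}}(-2)$. On both of them $H^{1}(\Omega^{2})=0$, and $2$-forms extend across the zero section. Thus $H^{1}(\widehat{T},\Omega^{2})$ consists of the classes on $T^{\circ}$ which vanish on a punctured neighbourhood of every singular point.

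At a quotient point this is no condition. At a node the local $H^{1}$ is the one-dimensional Tjurina algebra, and by the first sequence a cubic is sent to its value at the node.
\end{proof}

\begin{cor}
\label{cor:h21}
For general $\ell\in B$ we have $H^{2,1}(\widetilde{T}_{\ell})=u\cdot(Q/\ell)$ and $b_{3}(\widetilde{T}_{\ell})=10$. In the four-nodal case $b_{3}(\widetilde{T}_{\ell})=8$.
\end{cor}

\begin{proof}
We have $h^{3,0}=0$, since $K_{T}=\OO(-3)$. The space $u\cdot(Q/\ell)$ vanishes at the three nodes. The quotient $R_{\ell}/u(Q/\ell)$ has basis $xz_{1},xz_{2},xz_{3}$, because $b_{2}\neq0$, and $xz_{i}$ is non-zero exactly at the node on $C_{i}$. The fourth node imposes a further condition, as $u^{3}$ does not vanish there.
\end{proof}

\subsection{The discriminant}

Over an open subset of $B$, the groups $H^{3}(\widetilde{T}_{\ell},\ZZ(1))$ modulo torsion form a principally polarized variation of Hodge structures $\VV_{\ZZ}$ of weight $1$ and rank $10$. We put $\VV:=\VV_{\ZZ}\otimes\QQ$.

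\begin{lem}
\label{lem:unram}
The variation $\VV_{\ZZ}$ extends to $U_{0}:=B\setminus D$.
\end{lem}

\begin{proof}
It is enough to show that the monodromy around a general point $\ell_{0}$ of a special hyperplane is trivial. Let $M$ be the complement in $T_{\ell_{0}}$ of Milnor neighbourhoods of its singular points. Then $M$ embeds in every nearby sextic, canonically up to isotopy.

Take first a nearby quasi-smooth sextic $T'$, and let $\Lambda\subset H_{3}(T')$ be the span of the vanishing cycles. The image of $H_{3}(M)$ is $\Lambda^{\perp}$. The intersection form has rank $\sum r$ on $\Lambda$, so its rank on $\Lambda^{\perp}$ is
$$16-2\dim\Lambda+\sum r\ \geq\ 16-\sum(2\mu-r)=10.$$
The last equality holds in each of the three special cases, by (\ref{eq:mur}).

Now take a nearby general $\ell$. The map $H_{3}(M)\rightarrow H_{3}(\widetilde{T}_{\ell})$ preserves intersection numbers and its target has dimension $10$. It is therefore surjective, and the monodromy is trivial.
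\end{proof}

\begin{lem}
\label{lem:42}
The variety $D$ is a hypersurface of degree $42$.
\end{lem}

\begin{proof}
We first compute $\chi(Y)$. The polynomial $F(1,x,z)$ is convenient and non-degenerate, and its constant term is general. By \cite{Ko} and \cite{Br} we have $\chi(Z)=1-\nu$, where $\nu$ is the Newton number, i.e. the alternating sum of the normalized volumes of the coordinate faces of the Newton polytope.

This polytope is the union of the simplex with intercepts $4,2,2,2$ and of a pyramid over its slanted facet, with apex $(0,1,1,1)$. The simplex contributes $3\cdot1\cdot1\cdot1$. The pyramid has half the volume of the simplex, both in dimension $4$ and in the face $x=0$, and adds nothing to the other coordinate faces. Hence $\nu=3+16-4=15$ and $\chi(Z)=-14$. The double cover $Y\cap\{u\neq0\}$ of $\CC^{4}$ has Euler characteristic $16$.

The rest of $Y$ is the union of the affine cone $y^{2}=z_{1}z_{2}z_{3}$, where $x=1$, and of a copy of $\PP^{2}$, where $x=0$. So $\chi(Y)=20$.

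Let $L\subset B$ be a general line, meeting $D$ in $d\geq0$ points. Its base locus $\Sigma_{L}$ is a smooth sextic in $\PP(1,1,2,3)$. This is a del Pezzo surface of degree $1$, and $\chi(\Sigma_{L})=11$.

We have $\chi(T_{\ell})=-12+\sum\mu$. By Lemma \ref{lem:sing} this equals $-8$ at the $d$ points of $D$ and at the seven points given by $o,p_{i},p_{i}'$. It equals $-9$ at all the other points of $L$. Computing the Euler characteristic of the blow-up of $Y$ along $\Sigma_{L}$ in two ways, we find $20+11=-18+d+7$. Hence $d=42$.
\end{proof}

By the Picard--Lefschetz formula, the monodromy around $D$ is
\begin{equation}
\label{eq:pl}
v\mapsto v\pm k^{2}\langle v,\delta\rangle\delta,
\end{equation}
where $k\delta$ is the vanishing cycle, $k\geq0$ and $\delta\in\VV_{\ZZ}$ is primitive. Since $b_{3}$ drops by Corollary \ref{cor:h21}, we have $k\geq1$.

\subsection{The Hodge bundle}

Let $\HH$ be the canonical extension of the Hodge bundle $F^{1}(\VV\otimes\OO)$ across the general point of $D$. It is a vector bundle on an open subset $U\subset B$ whose complement has codimension at least $2$.

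\begin{prop}
\label{prop:hodge}
We have $\HH\simeq\Theta_{B}|_{U}$, and $k=1$ in (\ref{eq:pl}).
\end{prop}

\begin{proof}
\textit{Step 1}: there is a generically invertible morphism $\rho:\HH\rightarrow\Theta_{B}|_{U}$. The isomorphism $K_{T_{\ell}}\simeq\OO(-3)$ is given by the residue along $\ell$, so it is homogeneous of degree $-1$ in $\ell$. Hence Corollary \ref{cor:h21} gives, at the general point of $B$, an isomorphism
$$\rho:\HH\longrightarrow\big((Q\otimes\OO_{B})/\OO_{B}(-1)\big)\otimes\OO_{B}(1)=\Theta_{B}.$$

To see that $\rho$ has no poles, let $\mathscr{T}\rightarrow S$ be our family over the spectrum of the local ring of a general line at any of its points. Let $\mathscr{T}^{\circ}$ be its relative smooth locus. Choose a resolution $g:\mathscr{T}'\rightarrow S$ which is an isomorphism over $\mathscr{T}^{\circ}$, whose generic fibre is $\widetilde{T}$, and whose special fibre has normal crossings. The monodromy is unipotent and $h^{3,0}=0$, so by \cite{St1}
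$$\HH|_{S}=R^{1}g_{*}\Omega^{2}_{\mathscr{T}'/S}(\log).$$
The map $\rho$ is the restriction to $\mathscr{T}^{\circ}$, and it is regular by the relative form of Lemma \ref{lem:coh}.

\textit{Step 2}: the divisor $E$ of $\det\rho$ has degree at most $2$. Let $L$ be a general line and $e:=\deg\HH|_{L}$, so that $\deg E=6-e\geq0$. By \cite{SB}, twelve times the Hodge class minus the boundary is nef on the perfect cone compactification of $\mathcal{A}_{5}$. Pulling back to $L$ we get
$$12e\geq42k^{2}.$$
Hence $k=1$ and $e\geq4$.

\textit{Step 3}: the divisor $E$ is supported on the hyperplane $\ell(o)=0$. By Lemma \ref{lem:coh} it is supported on $D$ and on the special hyperplanes. By Step 2 it does not contain $D$.

The symmetric group on $z_{1},z_{2},z_{3}$ acts on the vector space of the forms $G$. So, for general $G$, the total multiplicity of $E$ along the three hyperplanes given by $v_{i},p_{i},p_{i}'$ does not depend on $i$. As $\deg E\leq2$, this multiplicity is $0$.

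\textit{Step 4}: the map $\rho$ is injective at a general $\ell_{0}$ with $\ell_{0}(o)=0$. Near $o$ the equation of $Y$ is $\alpha\beta=z_{1}z_{2}z_{3}$, where $\alpha,\beta=y\mp u\sqrt{G}$. It has a small resolution covered by three charts. The $i$-th chart has coordinates $s,t,z_{j}$ for $j\neq i$, and
$$z_{i}=st,\qquad\alpha=s\prod_{j<i}z_{j},\qquad\beta=t\prod_{j>i}z_{j}.$$
The function $\ell_{0}$ has no critical point over $o$. Indeed, on the first and on the third chart its derivative with respect to $z_{2}$ equals $a_{2}$ at these points. On the second chart the vanishing of its derivatives in $s$ and $t$ forces $s=t=0$, and there its derivative in $z_{1}$ equals $a_{1}$.

Blowing up also the quotient points, we get a smooth proper family of Moishezon manifolds $\widehat{T}_{\ell}$ over a neighbourhood of $\ell_{0}$. Their Hodge spectral sequences degenerate, so the fibre of $\HH$ at $\ell_{0}$ is $H^{1}(\widehat{T}_{\ell_{0}},\Omega^{2})$. The restriction of this space to $T_{\ell_{0}}^{\circ}$ is injective: the fibre over $o$ has codimension $2$, and the quotient points are treated as in Lemma \ref{lem:coh}. We conclude that $E=0$.
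\end{proof}

\begin{cor}
\label{cor:sp}
The monodromy group of $\VV$ is Zariski dense in $Sp_{10}$.
\end{cor}

\begin{proof}
Non-zero invariants in $\VV$ would give a trivial direct summand of $\HH$. This is impossible, as $\Theta_{B}$ is simple. Hence the vanishing cycles span $\VV$. They are conjugate up to sign, because $D$ is irreducible, and Lemme 5.11 of \cite{De} applies.
\end{proof}

\section{The compactification and its second cohomology}

In this section we compute in section 3.1 the cohomology of $\VV$ on a general line. This gives the symplectic form, and we prove Theorem \ref{thm:main} in section 3.2. The integral structure of the same group gives Theorem \ref{thm:mainl} in section 3.3.

\subsection{Hodge and lattice structures over a line}

Let $L\subset B$ be a general line and $L_{0}:=L\cap U_{0}$. The map $\pi_{1}(L_{0})\rightarrow\pi_{1}(U_{0})$ is surjective, so $j_{*}\VV$ has no cohomology in degrees $0$ and $2$. Its Euler characteristic shows that
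$$H_{L}:=H^{1}(L,j_{*}\VV)$$
has dimension $42-20=22$. By \cite{Z} it is a polarized Hodge structure of weight $2$, and
$$H_{L}^{0,2}=H^{1}(L,\HH^{\vee})=H^{1}(L,\OO(-2)\oplus\OO(-1)^{4})\simeq\CC.$$
We choose the sign of the cup product $(.,.)$ on $H_{L}$ so that its signature is $(2,20)$. As in the introduction we write $H_{L}=N\oplus W$.

\begin{lem}
\label{lem:dp}
As $L$ moves, the monodromy group of $H^{2}(\Sigma_{L})$ is the Weyl group $W(E_{8})$.
\end{lem}

\begin{proof}
We use twice the fact that a normal subgroup of $W(E_{8})$ containing a reflection is the whole group.

The family of all the smooth sextics $y^{2}=z^{3}+\cdots$ in $\PP(1,1,2,3)$ has monodromy $W(E_{8})$. Restrict it to the open set where the cubic in $z$ has distinct roots at $u=0$, and let $\mathcal{S}$ be the Galois cover which orders these roots. This cover is unramified at a general nodal sextic. So the monodromy over $\mathcal{S}$ is still $W(E_{8})$.

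By Hensel's lemma, every point of $\mathcal{S}$ can be written as
$$y^{2}=(z-h_{1})(z-h_{2})(z-h_{3})+u^{2}G(u,x,z-h_{1},z-h_{2},z-h_{3}),$$
where the $h_{i}$ are quadratic forms in $u,x$. The possible choices of $(h_{1},h_{2},h_{3},G)$ form an affine space. Hence the family of the surfaces $\Sigma_{L}$, with both $G$ and $L$ varying, has monodromy $W(E_{8})$. For a fixed general $G$, the monodromy in $L$ is a normal subgroup of it.

Let $L'$ be a general line tangent to $D$, say at $\ell$. Then $\Sigma_{L'}$ is a general section of $T_{\ell}$ through its fourth node, so it has exactly one node. The total space of the family of the $\Sigma_{L}$ is smooth at this point, because $Y$ is. The local monodromy therefore contains a reflection.
\end{proof}

\begin{prop}
\label{prop:e8}
The variable part $W$ is the reflection representation of $W(E_{8})$, and it is of type $(1,1)$. The invariant part $N$ has Hodge numbers $(1,12,1)$. Restriction to $L$ identifies $N$ with the weight $2$ part of $H^{1}(U_{0},\VV)$.
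\end{prop}

\begin{proof}
Let $\widetilde{Y}$ be a resolution of $Y$ which is an isomorphism over the smooth locus. The surface $\Sigma_{L}$ lies in this locus. Apply the decomposition theorem to the map from the blow-up of $\widetilde{Y}$ along $\Sigma_{L}$ to $L$. It shows that the variation $H_{L}$ is a direct summand of
$$H^{4}(\widetilde{Y})(1)\oplus H^{2}(\Sigma_{L}).$$
By Lemma \ref{lem:dp}, either $W=0$ or $W=K_{\Sigma_{L}}^{\perp}$. We exclude the first case.

Let $g_{1},\ldots,g_{42}$ be standard generators of $\pi_{1}(L_{0})$, with vanishing cycles $\delta_{i}$. Then $H_{L}$ is the space of the cocycles $c$ with $c(g_{i})\in\QQ\delta_{i}$, modulo coboundaries. Choose $L$ close to a simple tangent of $D$, and let $g_{1},g_{2}$ surround the two colliding points. We may assume $\delta_{1}=\delta_{2}=\delta$. Define
$$c(g_{1})=\delta,\qquad c(g_{2})=-\delta,\qquad c(g_{i})=0\ \mbox{ for }i>2.$$
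The half twist $(g_{1},g_{2})\mapsto(g_{1}g_{2}g_{1}^{-1},g_{1})$ sends $c$ to $-c$. Suppose that $c$ is the coboundary of a vector $v$. Then $v$ is fixed by $g_{3},\ldots,g_{42}$, hence by $g_{1}g_{2}$. This gives $\langle v,\delta\rangle=0$ and $c=0$, a contradiction. So $W\neq0$, and the first two assertions follow.

For the last one, let $I$ be the total space of the family of the curves $L_{0}$ over a small Zariski open subset of the Grassmannian. As $H^{0}(L_{0},\VV)=0$, the Leray spectral sequence identifies $H^{1}(I,\VV)$ with the invariants of $H^{1}(L_{0},\VV)$. The weight $2$ part of $H^{1}(I,\VV)$ is then $N$. Now $I$ is open in a $\PP^{4}$-bundle over $U_{0}$, and removing a closed subset does not change the weight $2$ part of $H^{1}$, by the Gysin sequence.
\end{proof}

Let $H_{\ZZ}$ be the quotient of $H^{1}(L,j_{*}\VV_{\ZZ})$ by its torsion, and $N_{\ZZ}:=N\cap H_{\ZZ}$.

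\begin{lem}
\label{lem:odd}
The lattice $N_{\ZZ}$ is isometric to $\langle1\rangle^{2}\oplus\langle-1\rangle^{12}$.
\end{lem}

\begin{proof}
The polarization of $\VV_{\ZZ}$ is principal, and the local coinvariants $\VV_{\ZZ}/\ZZ\delta_{i}$ are torsion free since $k=1$. Hence $j_{*}\VV_{\ZZ}[1]$ is Verdier self-dual over $\ZZ$, and $H_{\ZZ}$ is unimodular.

Let $W_{\ZZ}:=W\cap H_{\ZZ}$. The discriminant groups of $W_{\ZZ}$ and $N_{\ZZ}$ are equivariantly isomorphic, so $W(E_{8})$ acts trivially on $W_{\ZZ}^{\vee}/W_{\ZZ}$. Every invariant lattice in the reflection representation is a multiple of the root lattice $E_{8}$, and so has no coinvariants. Therefore $W_{\ZZ}^{\vee}=W_{\ZZ}$, and $N_{\ZZ}$ is unimodular.

Its signature is $(2,12)$, and $8$ does not divide $12-2$. So it is odd, and we conclude by the classification of indefinite unimodular lattices.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

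Let $A_{0}\rightarrow U_{0}$ be the principally polarized abelian scheme whose first cohomology is $\VV_{\ZZ}$. Its general fibre is the intermediate Jacobian of $\widetilde{T}_{\ell}$. The eigenspaces of the multiplication map $[2]$ split the Leray filtration:
$$H^{2}(A_{0})=H^{2}(U_{0})\oplus H^{1}(U_{0},\VV)\oplus H^{0}(U_{0},\textstyle\bigwedge^{2}\VV).$$
The hyperplane class of $B$ vanishes in $H^{2}(U_{0})$. So, by Proposition \ref{prop:e8} and Corollary \ref{cor:sp}, the weight $2$ part of $H^{2}(A_{0})$ is
\begin{equation}
\label{eq:w2}
N\oplus\QQ\vartheta,
\end{equation}
where $\vartheta$ is the principal polarization. Similarly $H^{1}(A_{0})$ has no part of weight $1$. Hence every smooth compactification of $A_{0}$ has $h^{1,0}=0$ and $h^{2,0}=1$. The same is true for every abelian scheme isogenous to $A_{0}$. Let $\sigma\neq0$ be a holomorphic $2$-form on a smooth compactification of $A_{0}$. Its class lies in $N_{\CC}$, so $[2]^{*}\sigma=2\sigma$.

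\textit{Step 1}: the model over $U$. After removing from $U$ a proper closed subset of $D$, we extend $A_{0}$ to the projective family $X_{U}\rightarrow U$ of rank one degenerations of Mumford \cite{Mu}. The fibre over a point of $D$ is integral: it is a $\PP^{1}$-bundle over an abelian fourfold, with two sections glued. As $k=1$, the total space $X_{U}$ is smooth.

The relative smooth locus $A\subset X_{U}$ is a semi-abelian scheme with Lie algebra $\HH^{\vee}$, and its complement has codimension $2$. The form $\sigma$ is regular on $X_{U}$.

\textit{Step 2}: the form $\sigma$ is symplectic on $X_{U}$. It vanishes on the smooth fibres, because $[2]$ acts by $4$ on their $2$-forms. So it defines a morphism $\Theta_{B}|_{U}\rightarrow\HH$. This morphism is non-zero: otherwise $\sigma$ would come from the base, and $[2]$ would fix it.

By Proposition \ref{prop:hodge} and the simplicity of $\Theta_{B}$, this morphism is an isomorphism. Hence $\sigma^{5}$ has no zeros on $A$, and therefore none on $X_{U}$.

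\textit{Step 3}: compactification. Let $\overline{X}\rightarrow B$ be a smooth projective compactification of $X_{U}\rightarrow U$. The canonical divisor $\mathrm{div}(\sigma^{5})$ is effective and lies over $B\setminus U$, which has codimension at least $2$. It is thus very exceptional over $B$. By Theorem 1.8 of \cite{Bi}, a minimal model program over $B$ with ample scaling terminates and contracts it. The program does not modify $X_{U}$, whose canonical bundle is trivial.

We obtain a projective $\QQ$-factorial terminal variety $X\supset X_{U}$ and a morphism $\pi:X\rightarrow B$. The form $\sigma$ is non-degenerate on the smooth locus of $X$. So $X$ is a symplectic variety with $h^{1}(\OO_{X})=0$ and a unique reflexive $2$-form up to scalars, and $\pi$ is a Lagrangian fibration. By \cite{Sc} it is equidimensional, so $X\setminus X_{U}$ has codimension at least $2$.

\textit{Step 4}: the variety $X$ is irreducible symplectic. By the decomposition theorem of \cite{HP}, there is a connected quasi-\'etale cover $X'\rightarrow X$ which is a product of an abelian variety, of Calabi--Yau varieties of dimension at least $3$, and of irreducible symplectic varieties.

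This cover is \'etale over $X_{U}$. The open set $U$ is simply connected, so the zero section lifts to $X'$. Hence the inverse image of $A_{0}$ is an abelian scheme over $U_{0}$ isogenous to $A_{0}$. Thus a resolution of $X'$ has $h^{1,0}=0$ and $h^{2,0}=1$. Since $X'$ is symplectic, it has a single factor, which is irreducible symplectic.

Every quasi-\'etale cover of $X$ is dominated by one of $X'$, so its reflexive forms are polynomials in $\sigma$. Hence $X$ is irreducible symplectic.

Point 1 of the theorem holds by construction, point 2 is Lemma \ref{lem:42}, and point 3 is Proposition \ref{prop:e8}.\qed

\subsection{Proof of Theorem \ref{thm:mainl}}

Let $f\in H^{2}(X,\QQ)$ be the pull-back of the hyperplane class of $B$.

\textit{Step 1}: the second Betti number. The variety $X$ is $\QQ$-factorial with rational singularities. So the second cohomology of a resolution is the direct sum of $H^{2}(X,\QQ)$ and of the span of the exceptional divisors (see \cite{BL}). It follows that $H^{2}(X,\QQ)$ is the weight $2$ part of $H^{2}(X_{U})$.

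This space surjects onto (\ref{eq:w2}). The kernel is spanned by the class $42f$ of the irreducible divisor $X_{U}\setminus A_{0}$. Hence $b_{2}(X)=1+14+1=16$.

\textit{Step 2}: the Beauville form. We lift $\vartheta$ to $H^{2}(X,\QQ)$. The Fujiki relation (see \cite{Sc}) reads $\int\alpha^{10}=945\,c\,q(\alpha)^{5}$ for some $c>0$. Equivalently, $\int\alpha_{1}\cdots\alpha_{10}$ is $c$ times the sum of the products $\prod q(\alpha_{i},\alpha_{j})$ over the $945$ partitions of the indices into pairs. We have $q(f)=0$, and
$$5!=\int f^{5}\vartheta^{5}=5!\,c\,q(f,\vartheta)^{5}.$$
We rescale $q$ so that $q(f,\vartheta)=1$. Then $c=1$.

Let $\lambda\in H^{2}(X,\QQ)$ be a class which vanishes on the general fibre, and let $\overline{\lambda}\in N$ be its image. From $\int f^{5}\vartheta^{4}\lambda=0$ we get $q(f,\lambda)=0$, and then
$$\int_{X}f^{4}\vartheta^{4}\lambda^{2}=4!\,q(\lambda).$$
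The left hand side is the integral of $\vartheta^{4}\lambda^{2}$ on $\pi^{-1}(L)$. On the first cohomology of a smooth fibre, the pairing $(a,b)\mapsto\int ab\,\vartheta^{4}$ is $\pm4!$ times the principal polarization. By the multiplicativity of the Leray spectral sequence we get
\begin{equation}
\label{eq:q}
q(\lambda)=\pm(\overline{\lambda},\overline{\lambda}).
\end{equation}
The classes $f$ and $\vartheta$ span a hyperbolic plane, and $q$ has signature $(3,13)$. So the sign in (\ref{eq:q}) is $+$, and point 1 follows from Lemma \ref{lem:odd}.

\textit{Step 3}: if $X$ is smooth, then every $\overline{\lambda}\in N_{\ZZ}$ is the image of a class $\lambda\in H^{2}(X,\ZZ)$ which vanishes on the general fibre. Represent $\overline{\lambda}$ by a cocycle on $\pi_{1}(L_{0})$ with values in $\VV_{\ZZ}$. By Proposition \ref{prop:e8} its rational class extends to $U_{0}$. So the cocycle factors through the quotient $\pi_{1}(U_{0})$, and it defines a class in $H^{1}(U_{0},\VV_{\ZZ})$.

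As $A_{0}$ has a section, this class lifts to a class $\lambda\in H^{2}(A_{0},\ZZ)$ which vanishes on the fibres and on the zero section. The obstruction to extending $\lambda$ to $A$ lies in the torsion free group $H^{1}(A\setminus A_{0},\ZZ)$. It is zero, because $\lambda$ extends rationally. Finally $X\setminus A$ has codimension at least $2$ in the manifold $X$, so $\lambda$ extends to $X$.

\textit{Step 4}: the variety $X$ is singular. We use the integrality of the Riemann--Roch polynomial, in the spirit of \cite{DHMV}. Suppose that $X$ is smooth. It is then an irreducible symplectic manifold. By \cite{Hu} there is a polynomial $P$ of degree $5$ such that
$$\int_{X}e^{\lambda}\,\mathrm{td}(X)=P(q(\lambda))\qquad\mbox{for every }\lambda\in H^{2}(X,\QQ).$$
By Step 2 its leading coefficient is $945/10!=1/(32\cdot5!)$.

If $\lambda$ is integral, the left hand side is an integer by the index theorem. The lattice $N_{\ZZ}$ represents every integer by Lemma \ref{lem:odd}. So Step 3 and (\ref{eq:q}) give $P(\ZZ)\subset\ZZ$. But the fifth finite difference of $P$ is $1/32$, a contradiction.

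By \cite{N}, if one of two birational projective $\QQ$-factorial terminal symplectic varieties is smooth, then so is the other. Hence $X$ is not birational to an irreducible symplectic manifold.\qed

\end{document}
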